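\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{}[theorem]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\co}{co}
\newcommand{\ba}{\backslash}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\setenumerate{label=\rm(\roman*)}

\title[Excluded minors for $2$- and $3$-regular matroids]{A short proof of the bound on the excluded minors for $2$- and $3$-regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

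\begin{abstract}
Brettell, Oxley, Semple, and Whittle proved that no excluded minor for the $2$-regular or the $3$-regular matroids has more than $15$ elements. We give a short proof of their theorem. It replaces the structure theory of fragile matroids, and the accompanying computer searches, by a counting argument about elements that are free to move along a line.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $k\ge 0$, let $\mathbb U_k$ be the subset of $\mathbb Q(\alpha_1,\dots,\alpha_k)$ consisting of zero and all products of integer powers of differences of distinct members of $\{0,1,\alpha_1,\dots,\alpha_k\}$. A matroid is \emph{$k$-regular} if it is represented by a matrix whose subdeterminants all lie in $\mathbb U_k$. These classes were introduced by Semple \cite{Semple}; the cases $k=0$ and $k=1$ are the regular and the near-regular matroids. Our subject is the following theorem of Brettell, Oxley, Semple, and Whittle \cite{BOSW}.

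\begin{theorem}\label{main}
Let $k\in\{2,3\}$. Every excluded minor for the class of $k$-regular matroids has at most $15$ elements.
\end{theorem}

Brettell and Pendavingh \cite{BP} showed by computer that exactly $17$ excluded minors for the $2$-regular matroids have at most $15$ elements, so Theorem~\ref{main} shows that their list is complete. We give a new proof of Theorem~\ref{main}, with the same constant.

\subsection*{Earlier work}
The proof in \cite{BOSW} begins by deleting two elements from an excluded minor so as to keep $3$-connectivity and a $U_{2,5}$- or $U_{3,5}$-minor. Using two earlier papers \cite{BCOSW,BOSW2}, it shows that the resulting matroid is $\{U_{2,5},U_{3,5}\}$-fragile. It then applies the computer-assisted structure theorem for such matroids \cite{CCCMWZ,CMZW}, and finishes with a long analysis of sequential orderings and further computer searches.

We keep only the first step, which rests on the splitter theorem of Brettell, Whittle, and Williams \cite{BWW1,BWW3} and on $\Delta$-$Y$ exchange \cite{OSV}. Apart from these and textbook results, we use only known facts about cross ratios and stabilizers. All of these tools are stated in Section~\ref{prelim}. Fragility plays no role, and we make no computer search. We also do without the excluded minors for near-regular matroids \cite{HMZ}, since our argument treats that case at the same time.

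Several ingredients are borrowed. Building a candidate representation from two deletions, and locating a subdeterminant at which it fails, is the standard method; see \cite{GGK,HMZ,MWZ}. The freedom of an element goes back to Duke \cite{Duke}, and was linked to stabilizers by Geelen, Oxley, Vertigan, and Whittle \cite{GOVW}. Section~\ref{badsec} adapts uncrossing arguments used for fixed-basis and elastic-element theorems \cite{OSW,BS,DGJSS}. What is new is the count in Section~\ref{freesec} and its use in Section~\ref{finalsec}.

\subsection*{Overview of the proof}
We sort matroids into three \emph{levels}: binary; non-binary with no $U_{2,5}$- or $U_{3,5}$-minor; and the rest. For suitably connected matroids, a minor determines the representation exactly when it has the same level.

Let $M$ be an excluded minor with at least $16$ elements. In Section~\ref{pairsec} we arrange that some $H=M\ba a,b$ is $3$-connected and has the level of $M$. In Section~\ref{certsec} we form the candidate matrix $A$, and show that $A$ is correct on each well-connected proper minor that keeps this level. In Section~\ref{badsec} we remove one more element to obtain a $3$-connected matroid $K$, one level down, such that $A$ is still incorrect on $K$ together with $a$ and $b$.

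Each of the three elements removed from $M$ raises the level when it alone is restored to $K$. Hence each is free to move along a line, or does so in the dual. In Section~\ref{freesec} we show that at most three elements of $K$ can interfere with such a line, and that at most three are needed to keep the level of $K$. As $K$ has more than $12$ elements, some element can be removed harmlessly. Removing it from $H$ gives a minor on which $A$ is correct, and this forces $A$ to be correct on $K$ together with $a$ and $b$. This contradiction is reached in Section~\ref{finalsec}.

\section{Preliminaries}\label{prelim}

We follow the terminology of Oxley \cite{Oxley}. A minor $M/C\ba D$ always comes with a choice of an independent set $C$ and a coindependent set $D$. A \emph{$4$-cosegment} is a $4$-element set whose $3$-element subsets are all triads.

\subsection*{Connectivity}
A connected matroid is \emph{$3$-connected up to series pairs} if one side of each $2$-separation is a series pair; \emph{$3$-connected up to parallel pairs} is defined dually. A \emph{removal} of an element $e$ is one of the operations $\ba e$ and $/e$. We write $M_u$ for the result of applying a removal $u$ to $M$.

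Let $M$ be $3$-connected with at least eight elements. The removal $\ba e$ is \emph{smooth} if $M\ba e$ is $3$-connected up to series pairs, and $/e$ is \emph{smooth} if $M/e$ is $3$-connected up to parallel pairs. If a removal of $e$ is not smooth, then $E(M)$ has a partition $(P,\{e\},Q)$ with $|P|,|Q|\ge3$ such that $P$ and $P\cup e$ are $3$-separating. When the removal is $/e$, we also have $e\in\cl(P)\cap\cl(Q)$.

\begin{lemma}[Bixby; see {\cite[Section~8.7]{Oxley}}]\label{bixby}
Every element of $M$ has a smooth removal.
\end{lemma}

\begin{lemma}[Tutte; see {\cite[Section~8.7]{Oxley}}]\label{tutte}
If $e$ and $f$ are distinct elements of a triangle of $M$, and neither $M\ba e$ nor $M\ba f$ is $3$-connected, then some triad meets this triangle.
\end{lemma}

A triangle and a triad of $M$ that meet have exactly two common elements. We also use \emph{uncrossing}: if $X$ and $Y$ are $3$-separating in $M$ and $|E(M)-(X\cup Y)|\ge2$, then $X\cap Y$ is $3$-separating.

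Call a matroid \emph{nearly $3$-connected} if it is $3$-connected with at least four elements, or it has at least seven elements and is $3$-connected up to series pairs or up to parallel pairs. Call a matroid \emph{stable} if it arises from a $3$-connected matroid by series and parallel extensions.

\begin{lemma}\label{addpoints}
Let $N$ be a nearly $3$-connected spanning restriction of a loopless matroid $N'$. Suppose that no element of $E(N')-E(N)$ is in the closure of a series pair of $N$. Then one side of each $2$-separation of $N'$ is a series pair of $N$ or lies in a parallel class of $N'$. In particular, $N'$ is stable.
\end{lemma}

\begin{proof}
Clearly $N'$ is connected. Let $(U,V)$ be a $2$-separation of $N'$, and let $U_0=U\cap E(N)$. Since $\lambda_N(U_0)\le1$, we may assume that $|U_0|\le 1$, or that $U_0$ is a series or parallel pair of $N$. If $U_0$ is empty, then $V$ is spanning and $r(U)=1$. Otherwise $\lambda_N(U_0)=1=\lambda_{N'}(U)$, so $U\subseteq\cl(U_0)$. This proves the first assertion. Reducing each series pair and parallel class of $N'$ to one element therefore leaves a $3$-connected matroid.
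\end{proof}

\subsection*{Representation theory}
Fix $k\in\{2,3\}$. Let $\FF=\mathbb Q(\alpha_1,\dots,\alpha_k)$ and $\PP=\mathbb U_k$, and let $\PP^\times$ be the group $\PP-\{0\}$. A \emph{representation} of $M$ is a matrix $A$, with rows labelled by a basis and columns by its complement, such that $M=M[I|A]$ over $\FF$ and every subdeterminant of $A$ is in $\PP$. We view the columns of $[I|A]$ as vectors. The $k$-regular matroids are closed under minors, duality, direct sums, and $2$-sums.

Two matrices are \emph{equivalent} if they differ by pivots and by scaling rows and columns. For matrices with entries in $\PP$, the scaling factors can be chosen in $\PP^\times$, as one sees by working along a spanning forest of the support graph. Let $\Rep(M)$ be the set of equivalence classes of representations of $M$. Each minor $N$ of $M$ gives a restriction map $\Rep(M)\to\Rep(N)$. A binary $k$-regular matroid is regular, and has just one class of representations, which contains a $\{0,\pm1\}$-matrix.

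\begin{lemma}\label{scale}
Let $A_1$ and $A_2$ be matrices over $\FF$ with the same labels, and let $a$ and $b$ be distinct columns.
\begin{enumerate}
\item Suppose that $A_1-a=A_2-a$ and that this matrix represents a connected matroid. If $A_1$ and $A_2$ are equivalent, then their $a$-columns are proportional.
\item Suppose that $A_1-\{a,b\}$ represents a connected matroid. If $A_1-a$ is equivalent to $A_2-a$, and $A_1-b$ to $A_2-b$, then $A_1$ is equivalent to $A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A scaling that fixes a matrix with connected support graph multiplies every row by the same constant. This gives (i). For (ii), scale so that $A_1-a=A_2-a$, and apply (i) to $A_1-b$ and $A_2-b$.
\end{proof}

A \emph{cross ratio} is the cross ratio of four distinct members of $\{\infty,0,1,\alpha_1,\dots,\alpha_k\}$.

\begin{theorem}\label{known}
Let $M$ be a $3$-connected $k$-regular matroid with a minor $N$.
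\begin{enumerate}
\item \textup{(Semple \cite{Semple}.)} The elements $f\in\PP-\{0,1\}$ with $1-f\in\PP$ are precisely the cross ratios.
\item \textup{(Whittle \cite{Whittle}.)} If $N\cong U_{2,4}$, and $M$ has no $U_{2,5}$- or $U_{3,5}$-minor, then $\Rep(M)\to\Rep(N)$ is injective.
\item \textup{(Oxley, Semple, and Vertigan \cite{OSV}; Van Zwam \cite{vZ}.)} If $N\cong U_{2,5}$ or $N\cong U_{3,5}$, then $\Rep(M)\to\Rep(N)$ is bijective.
\end{enumerate}
\end{theorem}

Part (ii) is an instance of Whittle's Stabilizer Theorem, since $U_{2,5}$ and $U_{3,5}$ are the only $3$-connected single-element extensions or coextensions of $U_{2,4}$. Part (iii) says that $U_{2,5}$ and $U_{3,5}$ are strong stabilizers. For $k=3$ it appears in \cite[Lemma~7.3.16]{vZ} for the Hydra-$5$ partial field, whose multiplicative group is generated by
\[
-1,\ \alpha,\ \beta,\ \gamma,\ 1-\alpha,\ 1-\beta,\ 1-\gamma,\ \alpha-\gamma,\ \gamma-\alpha\beta,\ 1-\gamma-(1-\alpha)\beta.
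\]
As noted in \cite{BOSW}, this is $\mathbb U_3$ in other coordinates. Indeed, put $\alpha=\alpha_1$, $\gamma=\alpha_3$, and $1-\beta=(\alpha_1-\alpha_3)/(\alpha_1-\alpha_2)$; the last two generators become $\alpha_2(1-\beta)$ and $(1-\alpha_2)(1-\beta)$.

Permute the points $\infty,0,1,\alpha_1,\dots,\alpha_k$, and then return the first three to $\infty,0,1$ by a projective transformation. This defines an automorphism of $\FF$ that preserves $\PP$. These automorphisms act transitively on the cross ratios.

The \emph{level} $\ell(M)$ of a matroid $M$ is $0$ if $M$ is binary, is $2$ if $M$ has a $U_{2,5}$- or $U_{3,5}$-minor, and is $1$ otherwise. It is invariant under duality and does not increase on taking minors.

\begin{proposition}\label{levels}
Let $M$ be a stable $k$-regular matroid with a stable minor $M'$. Then $\Rep(M)\to\Rep(M')$ is surjective. It is injective if and only if $\ell(M')=\ell(M)$.
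\end{proposition}

\begin{proof}
Series and parallel extensions change neither the level nor the set $\Rep$, so Theorem~\ref{known} applies to stable matroids. For a $U_{2,4}$-minor $N$ of $M$, the set $\Rep(N)$ is indexed by the cross ratios. Applying automorphisms to one representation of $M$ shows that $\Rep(M)\to\Rep(N)$ is surjective. It is therefore bijective when $\ell(M)=1$.

Surjectivity of $\Rep(M)\to\Rep(M')$ is trivial if $\ell(M')=0$. Otherwise it follows by factoring $\Rep(M)\to\Rep(N)$ through $\Rep(M')$, where $N$ is a minor of $M'$ in $\{U_{2,4},U_{2,5},U_{3,5}\}$ with $\ell(N)=\ell(M')$.

Finally, $|\Rep(M)|$ is $1$, $|\Rep(U_{2,4})|$, or $|\Rep(U_{2,5})|$ according to the level of $M$. These finite numbers strictly increase, since the points $\infty,0,1,\alpha_1$ can be extended by either $\alpha_2$ or $\alpha_1/\alpha_2$.
\end{proof}

\begin{lemma}\label{triangle}
Let $M$ be a $3$-connected $k$-regular matroid of level $2$. If $e$ is in a triangle, then $M\ba e$ is non-binary. Dually, if $e$ is in a triad, then $M/e$ is non-binary.
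\end{lemma}

\begin{proof}
By Theorem~\ref{known}(iii), some representation of $M$ has both $\alpha_1$ and $\alpha_2$ among the cross ratios of its $U_{2,4}$-minors. Display it relative to a basis containing the other two elements of the triangle. If $M\ba e$ is binary, we can scale so that all entries but one, say $t$, are in $\{0,\pm1\}$. Then $\alpha_1,\alpha_2\in\mathbb Q(t)$, contradicting their algebraic independence.
\end{proof}

\subsection*{Detachable pairs and delta-wye exchange}
A pair $\{a,b\}$ is \emph{$N$-detachable} in $M$ if $M\ba a,b$ or $M/a,b$ is $3$-connected and has an $N$-minor. A \emph{spike-like $3$-separator} is an exactly $3$-separating set that is partitioned into at least three pairs, the union of any two of which is both a circuit and a cocircuit.

\begin{theorem}[{Brettell, Whittle, and Williams \cite[Theorem~1.1]{BWW1}, \cite{BWW3}}]\label{bww}
Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$, with $|E(N)|\ge4$ and $|E(M)|-|E(N)|\ge10$. Then either
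\begin{enumerate}
\item $M$, or a matroid obtained from $M$ by one $\Delta$-$Y$ or $Y$-$\Delta$ exchange, has an $N$-detachable pair; or
\item $M$ has a spike-like $3$-separator containing all but at most one element of $E(M)-E(N)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{Oxley, Semple, and Vertigan \cite[Theorem~1.1]{OSV}}]\label{osv}
The set of excluded minors for the $k$-regular matroids is closed under $\Delta$-$Y$ exchange on coindependent triangles and, dually, under $Y$-$\Delta$ exchange on independent triads.
\end{theorem}

\section{Large excluded minors have a detachable pair}\label{pairsec}

It is known that an excluded minor cannot have a large spike-like $3$-separator (see \cite{BWW1}), and the reduction in this section parallels \cite[Lemma~3.1]{BOSW2}. We give a direct argument for $\PP$.

\begin{lemma}\label{sums}
There do not exist $c\in\PP$ and $t_1,\dots,t_5\in\PP^\times$ such that $c+\sum_{i\in I}t_i\in\PP$ for every $I\subseteq\{1,\dots,5\}$.
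\end{lemma}

\begin{proof}
Sending the $\alpha_i$ to distinct members of $\{2,3,4\}$ gives a ring homomorphism $\phi:\mathbb Z[\PP^\times]\to\GF(5)$. Such a map vanishes on no member of $\PP^\times$. By composing with automorphisms, we can send any given cross ratio to any given member of $\{2,3,4\}$.

Suppose that $c,t_1,\dots,t_5$ exist. The subset sums of four non-zero elements cover $\GF(5)$, so $c+\sum_{i\in I}t_i=0$ for some $I$. After changing the sign of $t_i$ for each $i\in I$, we may assume that $c=0$. Now $-t_1/t_2$ is $1$ or a cross ratio, so we can choose $\phi$ with $\phi(t_1)\ne\phi(t_2)$. Two of
\[
0,\quad t_1,\quad t_2,\quad t_1+t_2,\quad t_1+t_2+t_3,\quad t_1+t_2+t_3+t_4
\]
have the same image. Hence $\sum_{j\in J}t_j=0$ for some non-empty $J\subseteq\{1,2,3,4\}$.

For $i\in J$, both $t_5+t_i$ and $t_5-t_i=t_5+\sum_{j\in J-i}t_j$ are in $\PP$. So $g=t_i/t_5$ satisfies $1\pm g\in\PP$. As $2\notin\PP$, we have $g\neq\pm1$. Thus $g$ is a cross ratio and $1+g\in\PP^\times$. Choosing $\phi$ with $\phi(g)=-1$ gives a contradiction.
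\end{proof}

\begin{lemma}\label{spike}
Let $L_1,\dots,L_5$ be disjoint pairs in a matroid $M$ such that $L_i\cup L_j$ is a circuit and a cocircuit whenever $i\ne j$. Then $M$ has a $10$-element minor that is not $k$-regular.
\end{lemma}

\begin{proof}
Write $L_i=\{x_i,y_i\}$. By orthogonality, $J=\{x_1,y_1,x_2,x_3,x_4\}$ is independent and $J'=\{y_2,y_3,y_4,x_5,y_5\}$ is coindependent. Choose a basis $B$ containing $J$ and avoiding $J'$. Contract $B-J$, restrict to $J\cup J'$, and suppose that the resulting minor has a representation with rows $J$ and columns $J'$.

For $i\in\{2,3,4\}$, the fundamental circuit of $y_i$ is $L_1\cup L_i$, and the fundamental cocircuit of $x_i$ is $L_5\cup L_i$. In the minor, $L_2\cup L_3$ and $L_2\cup L_4$ are dependent and codependent, and $L_2\cup L_5$ is dependent. So, with rows and columns in the order listed, the matrix can be scaled to
\[
\begin{bmatrix}
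1&1&1&c&c+t_5\\
1&1&1&c+t_1&c+t_1+t_5\\
-t_2^{-1}&0&0&1&1\\
0&-t_3^{-1}&0&1&1\\
0&0&-t_4^{-1}&1&1
\end{bmatrix}
\]
with $t_2,t_3,t_4\in\PP^\times$.

In $B$, exchange $x_2$ for $x_5$, and then use the circuit $L_1\cup L_5$ to exchange $x_1$ for $y_5$. This gives a basis, so $t_5\in\PP^\times$. Likewise, exchanging $x_1$ for $y_2$, and then using the cocircuit $L_1\cup L_5$ to exchange $y_1$ for $x_5$, shows that $t_1\in\PP^\times$.

Now take one of the first two rows, one of the last two columns, and the rows $x_i$ and columns $y_i$ for $i$ in a subset of $\{2,3,4\}$. Up to factors in $\PP^\times$, the resulting determinants are all the sums $c+\sum_{i\in I}t_i$. This contradicts Lemma~\ref{sums}.
\end{proof}

\begin{proposition}\label{pair}
If some excluded minor for the $k$-regular matroids has at least $16$ elements, then there is such an excluded minor $M$, with distinct elements $a$ and $b$, for which $M\ba a,b$ is $3$-connected and $\ell(M\ba a,b)=\ell(M)\ge1$.
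\end{proposition}

\begin{proof}
Among the excluded minors with at least $16$ elements, choose $M$ of greatest level. It is $3$-connected. It is not binary, since a binary excluded minor is also an excluded minor for the regular matroids, and so is $F_7$ or $F_7^*$.

Apply Theorem~\ref{bww} to a minor $N$ in $\{U_{2,4},U_{2,5},U_{3,5}\}$ with $\ell(N)=\ell(M)$. Outcome (ii) gives a spike-like $3$-separator with at least ten elements, contrary to Lemma~\ref{spike}. By Theorem~\ref{osv}, outcome (i) gives an excluded minor of the same size with an $N$-detachable pair. Its level is $\ell(N)$, by the choice of $M$. Taking the dual if necessary completes the proof.
\end{proof}

\section{Elements with freedom}\label{freesec}

Throughout this section, $M$ is a $3$-connected $k$-regular matroid with at least ten elements.

\begin{lemma}\label{line}
Suppose that $\ba p$ is smooth and $\ell(M\ba p)<\ell(M)$. Then there are two representations of $M$ that agree on $M\ba p$, and a set $Z\subseteq E(M)-p$, such that the following hold for all $e\in E(M)-p$.
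\begin{enumerate}
\item The set $Z\cup p$ has rank at most two and contains every triangle through $p$.
\item If $e\notin Z$, then the two representations are inequivalent on $M/e$.
\item If there is no $z\in Z$ such that $\{p,e,z\}$ is a triad, then the two representations are inequivalent on $M\ba e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{levels}, there are two representations that assign the same vectors to the elements of $N=M\ba p$, and non-proportional vectors $v$ and $v'$ to $p$. Let $Z$ be the set of elements of $N$ whose vectors lie in the span of $v$ and $v'$. Then (i) holds.

We note that $N/e$ is connected, and that so is $N\ba S$, where $S$ is the series class of $N$ containing $e$. Indeed, the larger side of a separation of either minor would be $2$-separating in $N$, so its complement in $N$ would be a series pair containing $e$. For $N\ba S$ this pair would properly contain $S$. For $N/e$ it is impossible because series contractions preserve connectedness.

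If $e\notin Z$, then $v$ and $v'$ remain non-proportional modulo the vector of $e$. Thus (ii) follows from Lemma~\ref{scale}(i). The same lemma gives (iii) when $S=\{e\}$. Otherwise $S=\{e,z\}$, where $\{p,e,z\}$ is a triad and so $z\notin Z$. Since $N\ba e/z=N\ba S$ is connected, the representations are inequivalent on $M\ba e/z$, and hence on $M\ba e$.
\end{proof}

\begin{corollary}\label{binary}
If $M$ is non-binary, then at most three elements have a smooth removal $u$ for which $M_u$ is binary.
\end{corollary}

\begin{proof}
By duality, we may assume that $\ba p$ is such a removal. Apply Lemma~\ref{line}, and let $u$ be such a removal of another element $e$. The two representations are equivalent on the binary matroid $M_u$. So either $u$ is $/e$ and $e\in Z$, or $u$ is $\ba e$ and $\{p,e,z\}$ is a triad for some $z\in Z$.

If $|Z|\le1$, then each alternative accounts for at most one element. Suppose $|Z|\ge2$. In the second alternative, a triangle $\{p,z,z'\}$ with $z'\in Z$ avoids $e$ and is $2$-separating in $M\ba e$, so $u$ is not smooth. In the first, $M/e$ has a parallel class with at least $|Z|$ elements, so $|Z|=2$. In every case there are at most two choices for $e$.
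\end{proof}

Let $K$ be $3$-connected. A removal $u$ is \emph{clean} in $K$ if it is smooth and $\ell(K_u)=\ell(K)$.

\begin{lemma}\label{three}
Let $K$ be $M\ba p$ or $M/p$, and suppose that $K$ is $3$-connected with $\ell(K)=\ell(M)-1$. There is a set $W\subseteq E(K)$ with $|W|\le3$ such that, whenever $u$ is a removal of an element outside $W$ that is clean in $K$,
\begin{enumerate}
\item $u$ is clean in $M$;
\item every series or parallel pair of $M_u$ is a series or parallel pair, respectively, of $K_u$; and
\item if $K=M\ba p$, then $p$ is not in the closure, in $M_u$, of a series pair of $K_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
As (i) and (ii) are self-dual, we may assume that $K=M\ba p$. Apply Lemma~\ref{line}. Let $W$ be the set of elements $e$ of $K$ such that either
\begin{enumerate}[label=\rm(\alph*)]
\item $/e$ is smooth in $K$, and $e\in Z$; or
\item $\ba e$ is smooth in $K$, and $K\ba e$ has a series pair contained in $Z$.
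\end{enumerate}

Suppose $|Z|\ge3$. Then (b) cannot occur: the series pair lies in a triangle of $K$ contained in $Z$, and this triangle avoids $e$ and is $2$-separating in $K\ba e$. Moreover, (a) can occur only if $|Z|=3$. Now suppose $|Z|\le2$. Then at most one element satisfies (b), since two such elements would form a $4$-cosegment with $Z$, and then neither deletion would be smooth. Hence $|W|\le3$.

Let $u$ be a removal of $e\notin W$ that is clean in $K$. As $K$ is $3$-connected, $p$ is in no triad of $M$. So, by Lemma~\ref{line}, the two representations are inequivalent on $M_u$, although they agree on $K_u$. In particular, $p$ is neither a loop nor in a parallel pair of $M_u$. If $K_u$ has a series pair, then $u$ is $\ba e$; and if this pair spans $p$, then it lies in $Z$ and (b) holds. This proves (iii).

Lemma~\ref{addpoints} now shows that $u$ is smooth in $M$ and that (ii) holds. By Proposition~\ref{levels}, $\ell(M_u)>\ell(K_u)=\ell(M)-1$, which proves (i).
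\end{proof}

\section{Certifying non-representability}\label{certsec}

For the rest of the paper, suppose that Theorem~\ref{main} fails. Take $M$, $a$, and $b$ as in Proposition~\ref{pair}, and put $H=M\ba a,b$ and $\ell=\ell(H)=\ell(M)$. Note that $|E(H)|\ge14$. For a minor $N=H/C\ba D$, write $N+a$, $N+b$, and $N+a+b$ for the minors obtained by contracting $C$ and deleting $D$ in $M\ba b$, $M\ba a$, and $M$, respectively.

The matroids $M\ba a$ and $M\ba b$ are $3$-connected, being simple extensions of $H$ with the same rank. By Proposition~\ref{levels}, a representation of $H$ extends to each of them. Combining the two extensions gives a matrix $A$ such that $A-a$ represents $M\ba a$ and $A-b$ represents $M\ba b$.

For an $r(M)$-element subset $S$ of $E(M)$, let $[S]$ be the corresponding determinant of $[I|A]$, defined up to sign. Call $S$ \emph{incriminating} unless either $S$ is a basis of $M$ and $[S]\in\PP^\times$, or $S$ is dependent in $M$ and $[S]=0$. As $M$ is not $k$-regular, there is an incriminating set. Every such set contains $a$ and $b$.

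A minor $N=H/C\ba D$ is \emph{bad} if some incriminating set contains $C$ and avoids $D$. Equivalently, the matrix that $A$ induces on $E(N)\cup\{a,b\}$, after pivoting to a basis of $H$ that contains $C$ and avoids $D$, is not a representation of $N+a+b$. The entries of this induced matrix always lie in $\PP$.

\begin{lemma}\label{good}
Let $N$ be a nearly $3$-connected proper minor of $H$, and suppose that neither $a$ nor $b$ is in the closure, in $N+a+b$, of a series pair of $N$. If $N$ is bad, then $N+a$ and $N+b$ both have greater level than $N$. In particular, $\ell(N)<\ell$.
\end{lemma}

\begin{proof}
Write $N=H/C\ba D$. If $a$ is a loop of $N+a$, then $C\cup a$ is dependent both in $M$ and in $[I|A]$, so $N$ is not bad. The same applies to $b$. Thus $N$, $N+a$, $N+b$, and $N+a+b$ are stable, by Lemma~\ref{addpoints}.

Suppose that $\ell(N+a)=\ell(N)$. The proper minor $N+a+b$ of $M$ is $k$-regular. By Proposition~\ref{levels}, the representation of $N+b$ given by $A$ extends to a representation $A'$ of $N+a+b$. Now $A$ and $A'$ are equivalent on $N$, so they are equivalent on $N+a$ by the same proposition. By Lemma~\ref{scale}(ii), they are equivalent on $N+a+b$, so $N$ is not bad. The case $\ell(N+b)=\ell(N)$ is symmetric.
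\end{proof}

\begin{lemma}\label{flat}
There is a flat $F$ of $H$, of rank $r(H)-2$, such that $H/C\ba D$ is bad whenever $C\subseteq F$ and $F-D$ spans $F$.
\end{lemma}

\begin{proof}
Let $J\cup\{a,b\}$ be incriminating, where $J\subseteq E(H)$. Then $J$ is independent; let $F=\cl_H(J)$. Replacing $J$ by another basis of $F$ multiplies the determinant by a member of $\PP^\times$, and does not affect whether the set is a basis of $M$. So the new set is also incriminating. Under the stated conditions, some basis of $F$ contains $C$ and avoids $D$.
\end{proof}

\section{A $3$-connected bad minor}\label{badsec}

\begin{proposition}\label{badminor}
There is a removal $w$ such that $H_w$ is $3$-connected, is bad, and has level $\ell-1$.
\end{proposition}

\begin{proof}
Let $F$ be as in Lemma~\ref{flat}. Say that $/e$ is \emph{permitted} if $e\in F$, and that $\ba e$ is \emph{permitted} if $F-e$ spans $F$. Every element has a permitted removal. If $w$ is permitted and $H_w$ is $3$-connected, then $H_w$ is bad, and $\ell(H_w)<\ell$ by Lemma~\ref{good}. So, towards a contradiction, we may assume that
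\begin{equation}\label{star}
\text{if $w$ is permitted and $H_w$ is $3$-connected, then $\ell=2$ and $H_w$ is binary.}\tag{$*$}
\end{equation}
Let $\TT$ be the set of triads of $H$ that avoid $F$, and let $T$ be their union.

\begin{claim}\label{c1}
Every triangle of $H$ has two elements in a common member of $\TT$.
\end{claim}

\begin{subproof}
Suppose that a triangle $\Delta$ meets no member of $\TT$. At least two elements of $\Delta$ have permitted deletions. Neither deletion is $3$-connected, by \eqref{star} and Lemma~\ref{triangle}. So Lemma~\ref{tutte} gives a triad $\{p,q,t\}$, where $\Delta=\{s,p,q\}$. This triad is $2$-separating in $H/s$, so $\ba s$ is smooth by Lemma~\ref{bixby}. Dually, $/t$ is smooth.

As $H$ is $3$-connected, $E(H)-\{s,p,q,t\}$ spans the hyperplane $E(H)-\{p,q,t\}$. In any representation, $s$ is the unique point where this hyperplane meets the line through $p$ and $q$. Thus $\Rep(H)\to\Rep(H\ba s)$ is injective, and $\ell(H\ba s)=\ell$ by Proposition~\ref{levels}. Dually, $\ell(H/t)=\ell$.

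If $t\in F$, then $\si(H/t)$ is bad by Lemma~\ref{flat}, contradicting Lemma~\ref{good}. So $t\notin F$, and we may assume that $p\in F$. Then either $s\notin F$ or $\Delta\subseteq F$. In both cases $F-s$ spans $F$, and every triad containing $s$ meets $F-s$. Hence $\co(H\ba s)$ can be formed by contracting only elements of $F$. This minor is bad, again contradicting Lemma~\ref{good}.
\end{subproof}

\begin{claim}\label{c2}
If $f\in F$ and $/f$ is smooth, then $H/f$ is binary and $f$ is in no triad.
\end{claim}

\begin{subproof}
If $f$ is in a triangle, then its other two elements lie in a triad avoiding $f$, by \ref{c1}. That triad is $2$-separating in $H/f$, which is impossible. So $H/f$ is simple, and hence $3$-connected. Now apply \eqref{star} and Lemma~\ref{triangle}.
\end{subproof}

\begin{claim}\label{c3}
No triad meeting $F$ lies in a $4$-cosegment or a $4$-element circuit.
\end{claim}

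\begin{subproof}
Let $\{x,y,z\}$ be a triad with $x\in F$. By \ref{c2}, $/x$ is not smooth. Hence $\ba x$ is smooth, so $x$ is in no $4$-cosegment. Also, there is a partition $(P,\{x\},Q)$ with $|P|,|Q|\ge3$, $\lambda(P\cup x)=2$, and $x\in\cl(P)\cap\cl(Q)$. By orthogonality, each of $P$ and $Q$ contains one of $y$ and $z$.

Suppose that $\{x,y,z,e\}$ is a circuit. By symmetry, we may assume that $e,y\in P$. Then $z$ is in both the closure and the coclosure of $P\cup x$. So $P\cup\{x,z\}$ is $2$-separating, a contradiction.
\end{subproof}

\begin{claim}\label{c4}
There are at least four elements outside $T$ that have a removal which is both smooth and permitted.
\end{claim}

\begin{subproof}
First suppose that $|\TT|\ge2$. Two distinct hyperplanes containing $F$ intersect in $F$, so $T=E(H)-F$ and $|T|\le6$. If $F$ contains a circuit, then this circuit has at least four elements by \ref{c1}. Both removals of each of them are permitted, and Lemma~\ref{bixby} gives the claim.

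So assume that $F$ is independent. Then $r^*(H)=|T|-2\le4$. Moreover, $|F|\ge8$ and $|F\cap\cl(T)|\le r(T)-2\le4$. It therefore suffices to show that $/f$ is smooth for each $f\in F-\cl(T)$. If not, take a corresponding partition $(P,\{f\},Q)$. The nullities of $P$ and $Q$ sum to $r^*(H)-3\le1$, so we may assume that $P$ is independent. Then $r^*(P)=2$, so every $3$-element subset of $P$ is a triad. As $f\in\cl(P)-\cl(T)$, the set $P$ meets $F$. By \ref{c3}, $|P|=3$ and $f$ is in a triangle. But then $f\in\cl(T)$ by \ref{c1}, a contradiction.

Now suppose that $|\TT|\le1$, so $T$ is empty or a triad. A \emph{wing} is a pair $(X,e)$ with $e\notin X$ such that $X$ and $X\cup e$ are $3$-separating, and
\[
|X|\ge3,\qquad |E(H)-(X\cup e)|\ge3,\qquad |(X\cup e)\cap T|\le1.
\]
Its \emph{size} is $|X|$. No wing has size three. For in such a wing, $X\cup e$ contains no triangle by \ref{c1}. So $X$ is a triad other than $T$, and $X\cup e$ is a circuit or a $4$-cosegment, contrary to \ref{c3}.

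A non-smooth removal of an element outside $T$ yields a wing. So, if there are no wings, the claim holds. Otherwise, choose a wing $(X,e)$ of least size, and let $Y=E(H)-(X\cup e)$. Then $|X|\ge4$. Also, $X$ avoids $T$, since any $t\in X\cap T$ is in $\cl^*(Y)$ and gives a smaller wing $(X-t,t)$. We finish by showing that both removals of each $f\in X$ are smooth.

If one is not, take a corresponding partition $(P,\{f\},Q)$ with $e\in Q$. If $Q$ meets $Y$, then $X\cap P$ and $(X\cap P)\cup f$ are $3$-separating by uncrossing. The minimality of $X$ therefore shows that
\begin{equation}\label{dag}
\text{if $Q$ meets $Y$, then $|X\cap P|\le2$.}\tag{$\dagger$}
\end{equation}
If $|P\cap Y|\le1$, then \eqref{dag} makes $(P,f)$ a wing of size three. So $|P\cap Y|\ge2$. Uncrossing each of $X$ and $X\cup e$ with each of $Q$ and $Q\cup f$, we find that
\[
X\cap Q,\qquad (X\cap Q)\cup f,\qquad (X\cap Q)\cup e,\qquad (X\cap Q)\cup\{e,f\}
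\]
are all $3$-separating. The first two give $|X\cap Q|\le2$, by minimality. The last two give $|X\cap Q|\ne2$, as no wing has size three. So $|X\cap Q|\le1$, and $Q$ meets $Y$. By \eqref{dag}, $|X\cap P|=2$ and $X\cap Q$ is a single element $g$. Then $((X\cap P)\cup f,\,g)$ is a wing of size three, a contradiction.
\end{subproof}

By \ref{c4} and Corollary~\ref{binary}, some $f\notin T$ has a smooth permitted removal whose result is non-binary. By \ref{c2}, this removal is $\ba f$. By \eqref{star}, $H\ba f$ is not $3$-connected, so $H$ has a triad $\{f,p,q\}$. This triad meets $F-f$: if $f\notin F$, this is because $f\notin T$, and if $f\in F$, it is because $f$ lies in a circuit contained in $F$. Say $q\in F$.

By \ref{c2}, $/q$ is not smooth. Take a corresponding partition $(P,\{q\},Q)$. By orthogonality, we may assume that $p\in P$ and $f\in Q$. Then $f\in\cl^*(P\cup q)$, so $P\cup q$ is $2$-separating in $H\ba f$. As $\ba f$ is smooth, $Q-f$ is a series pair of $H\ba f$. Thus $Q$ is a triad, and it meets $F$ because $f\notin T$. Since $q\in\cl(Q)$, it follows from \ref{c3} that $Q\cup q$ contains a triangle through $q$. By orthogonality with $\{f,p,q\}$, this triangle contains $f$. Neither $f$ nor $q$ is in $T$, so this contradicts \ref{c1}.
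\end{proof}

\section{Proof of Theorem~\ref{main}}\label{finalsec}

\begin{proof}[Proof of Theorem~\ref{main}]
We keep the assumptions and notation of Section~\ref{certsec}. Let $K=H_w$ be given by Proposition~\ref{badminor}. Then $K$ is $3$-connected and bad, $\ell(K)=\ell-1$, and $|E(K)|\ge13$. By Lemma~\ref{good}, $K+a$ and $K+b$ have level $\ell$. In particular, they are simple, and so $3$-connected.

Each of $K+a$, $K+b$, and $H$ is now a $3$-connected single-element extension or coextension of $K$ whose level is one greater. Applying Lemma~\ref{three} to each gives three exceptional subsets of $E(K)$, with at most nine elements in total. Every element of $K$ has a smooth removal, and this removal is clean unless $K$ is non-binary and the result is binary. So, by Corollary~\ref{binary}, at most three elements of $K$ have no clean removal. Since $9+3<13$, there is a removal $u$, clean in $K$, of an element outside all three exceptional sets.

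By Lemma~\ref{three}, $u$ is smooth in $H$, and
\[
\ell(H_u)=\ell(K_u+a)=\ell(K_u+b)=\ell.
\]
Moreover, neither $a$ nor $b$ is in the closure of a series pair of $K_u$. Every series pair of $H_u$ is one of $K_u$, and closure is preserved on passing to a minor. So neither $a$ nor $b$ is in the closure of a series pair of $H_u$. By Lemma~\ref{good}, $H_u$ is not bad. Hence $A$ induces a representation of $H_u+a+b$, and so of its minor $K_u+a+b$.

By Lemma~\ref{addpoints}, the matroids $K_u+a$, $K_u+b$, $K_u+a+b$, and $K+a+b$ are stable. The last of these is a proper minor of $M$, so it is $k$-regular. By Proposition~\ref{levels}, it has a representation $A'$ that is equivalent to $A$ on $K_u+a+b$. Since $\ell(K_u+a)=\ell(K+a)$, the same proposition shows that $A$ and $A'$ are equivalent on $K+a$. Likewise, they are equivalent on $K+b$. By Lemma~\ref{scale}(ii), they are equivalent on $K+a+b$. Thus $K$ is not bad, and this contradiction proves the theorem.
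\end{proof}

\end{document}
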